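\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\def\can{\mathrm{can}}
\def\st{\mathrm{st}}
\def\C{{\mathbb C}}
\def\It{{\widetilde I}}
\def\one{{\mathbf 1}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}

\title[Shape preserving embeddings and rescaling]{Shape preserving embeddings and anisotropic rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\thispagestyle{plain}

\begin{abstract}
S.~M\"uller characterized symplectic and contact embeddings as those that preserve the shape invariants of J.-C.~Sikorav and Y.~Eliashberg.
We prove both characterizations by one short argument.
In Darboux charts adapted to a generic flag, and after a rescaling with a different scale for each step of the flag, any embedding is $C^0$-close to the identity.
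The rescaled structures share an explicit torus fibration, and a comparison of the periods of its fibers finishes the proof.
Besides Darboux's Theorem, we use only Gromov's theorem that a closed exact Lagrangian submanifold of $T^* T^n$ meets the zero section.
We also show that in dimension two the symplectic statement requires a normalization of the primitives.
\end{abstract}

\maketitle

\section{Introduction and main results} \label{sec:intro}
Fix a $2n$-dimensional symplectic manifold $(W, \omega)$, and write $B^{2n}$ for an open ball about the origin of $\R^{2n}$, equipped with $\omega_\st = \sum_j dx_j \wedge dy_j$.
The shape of an open set records the periods of the Lagrangian submanifolds inside it.
Our first purpose is a short proof of the following theorem of S.~M\"uller.

\begin{thm}[{\cite[Theorem~1.1]{M}}] \label{thm:symp}
For $n \ge 2$, an embedding $\varphi \colon B^{2n} \to W$ preserves shape precisely when $\varphi^* \omega = \omega_\st$.
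For every $n \ge 1$, it preserves shape without translation precisely when $\varphi^* \omega = \omega_\st$.
\end{thm}

Both notions are defined in section~\ref{sec:symp-shape}, and the proof is in section~\ref{sec:symp}.
The first assertion is stated in \cite{M} for all $n$.
With the convention on translations made there it fails for $n = 1$ (Example~\ref{exa:plane}), and the second assertion supplies a correct version in that dimension.
The rigidity theorem of Y.~Eliashberg and M.~Gromov follows.

\begin{cor}[\cite{EH, E87, G86}] \label{cor:symp}
If an embedding $B^{2n} \to W$ is a locally uniform limit of symplectic embeddings, then it is symplectic.
\end{cor}

The same argument works for a cooriented contact manifold $(M, \xi = \ker \alpha)$ of dimension $2n - 1$.
Here we take $n \ge 2$, since in dimension one $\xi = 0$ is preserved by every embedding.
Equip an open ball $B^{2n-1}$ about the origin of $\R^{2n-1}$ with the contact form $\alpha_\st = dz - \sum_j y_j \, dx_j$.

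\begin{thm}[{\cite[Theorem~1.4]{M}}] \label{thm:contact}
The following properties of an embedding $\varphi \colon B^{2n-1} \to M$ are equivalent:
\begin{enumerate}
\item $\varphi$ is contact, that is, $\varphi^* \alpha = h \, \alpha_\st$ for a positive function $h$;
\item $\varphi$ preserves shape;
\item $\varphi$ preserves modified shape.
\end{enumerate}
\end{thm}

The definitions are in section~\ref{sec:contact-shape} and the proof is in section~\ref{sec:contact}.
Remark~\ref{rmk:coorientation} covers the version without coorientations.

\begin{cor}[\cite{M}] \label{cor:contact}
If an embedding $B^{2n-1} \to M$ is a locally uniform limit of embeddings that map $\ker \alpha_\st$ to $\xi$, then it maps $\ker \alpha_\st$ to $\xi$.
\end{cor}

The shape invariants go back to J.-C.~Sikorav \cite{S89, S91} and Eliashberg \cite{E91}.
M\"uller's proof of Theorem~\ref{thm:symp} shows that a non-Lagrangian torus has a neighborhood with empty shape.
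That step combines the displacement theorem of F.~Laudenbach and Sikorav \cite{LS} with area estimates for holomorphic disks, or with a case of the Arnold conjecture.
It yields that $\varphi$ is conformally symplectic, and Gromov's intersection theorem (Theorem~\ref{thm:gromov} below) then determines the conformal factor.
His argument for Theorem~\ref{thm:contact} uses in addition a neighborhood theorem for pre-Lagrangian submanifolds, convex surface theory with an extension to higher dimensions, and the companion paper \cite{M17}; see also Remark~\ref{rmk:knots}.
Other approaches to $C^0$-rigidity, such as \cite{DS, Gu, HLS}, concern limits of symplectic or contact maps, rather than maps that are only assumed to preserve shape.

The proof below keeps Darboux's Theorem and Gromov's intersection theorem, and needs none of the other ingredients.
Some rigidity input is unavoidable in view of Corollary~\ref{cor:symp}.
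The new point is elementary.
A rescaling with widely separated scales makes $\varphi$ close to the identity.
This rescaling is not conformally symplectic or contact, but it changes the source and target structures by the same weights, and these weights cancel when periods of tori are compared.

Several ideas are borrowed.
Rescaling at a point, with a single scale, is familiar from the proof of rigidity by capacities \cite{EH}, \cite[Section~2.2]{HZ}.
Lemma~\ref{lem:period} is the argument behind the Benci--Sikorav theorem \cite{S89} and Eliashberg's computation of toric shapes \cite{E91}; L.~Buhovsky and E.~Opshtein apply it to $C^0$-limits of Lagrangian tori in \cite[Section~5]{BO}.
The triangle in section~\ref{sec:symp} is a concrete form of the use of an asymmetric set in \cite[Section~2]{M}.
On the contact side, the closest earlier argument is that of M\"uller and P.~Spaeth \cite{MS}.
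They use the shape of a toric domain near a transverse knot to show that one particular diffeomorphism is not a limit of contact diffeomorphisms, and then appeal to Gromov's maximality theorem.

Section~\ref{sec:symp-shape} recalls the symplectic shape, section~\ref{sec:rescaling} contains the rescaling lemma, and section~\ref{sec:symp} proves Theorem~\ref{thm:symp} and its corollary.
Sections~\ref{sec:contact-shape} and \ref{sec:contact} treat the contact case in the same order.

\section{The symplectic shape and Gromov's intersection theorem} \label{sec:symp-shape}
The letter $L$ always stands for a closed connected $n$-manifold.
Cohomology has real coefficients, and $\R_+ = (0, \infty)$.

\begin{dfn}[\cite{E91}]
Given an exact symplectic $2n$-manifold $(U, d\lambda)$ and a homomorphism $\tau \colon H^1 (U) \to H^1 (L)$, the shape $I (U, \lambda, L, \tau) \subset H^1 (L)$ is the set of periods $[\iota^* \lambda]$ of all Lagrangian embeddings $\iota \colon L \hookrightarrow U$ with $\iota^* = \tau$. \qed
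\end{dfn}

\begin{dfn}[cf.\ \cite{M}] \label{dfn:preserve}
Let $\varphi \colon B^{2n} \to W$ be an embedding.
Consider open sets $U \subset B^{2n}$ and $V \subset W$, carrying primitives $\lambda$ and $\lambda'$ of the symplectic forms, such that $\overline U$ is a compact subset of $B^{2n}$ and $\varphi (\overline U) \subset V$.
We say that $\varphi$ \emph{preserves shape} if for all such data, and all $L$ and $\tau$, there is a vector $b \in H^1 (L)$ with
\begin{equation} \label{eqn:preserve}
I (U, \lambda, L, \tau) + b \subset I (V, \lambda', L, \tau \circ \varphi^*).
\end{equation}
We say that $\varphi$ preserves shape \emph{without translation} if \eqref{eqn:preserve} holds with $b = 0$ whenever $V \subset \varphi (B^{2n})$ and $\lambda$, $\lambda'$ are restrictions of primitives on $B^{2n}$ and $\varphi (B^{2n})$. \qed
\end{dfn}

\begin{rmk} \label{rmk:easy}
If $\varphi$ is symplectic, then composition with $\varphi$ gives \eqref{eqn:preserve} with $b = \tau ([\varphi^* \lambda' - \lambda])$.
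This vector vanishes when $\varphi^* \lambda' - \lambda$ extends to a closed form on a ball.
So symplectic embeddings have both properties.
In \cite{M} the vector $b$ is required to come from a change of $\lambda$, that is, to lie in the image of $\tau$.
The vector above does so, and our proof of the converse allows any $b$.
Thus Theorem~\ref{thm:symp} holds with either convention. \qed
\end{rmk}

Let $T^n = \R^n / \Z^n$, and let $\lambda_\can = \sum_j p_j \, dq_j$ on $T^* T^n = T^n \times \R^n$.
The classes $[dq_j]$ identify $H^1 (T^n)$ with $\R^n$.

\begin{thm}[{Gromov \cite[2.3.B$_4''$]{G85}}] \label{thm:gromov}
If $\iota \colon L \hookrightarrow T^* T^n$ is an embedding and $\iota^* \lambda_\can$ is exact, then $\iota (L)$ meets the zero section.
\end{thm}

A map $\iota$ from $T^n$ to a manifold with $n$ given angle functions $q_j$ will be called \emph{marked} if $\iota^* [dq_j] = [dq_j]$ for all $j$.

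\begin{lem} \label{lem:period}
A marked Lagrangian embedding $\iota \colon T^n \hookrightarrow T^* T^n$ with period $[\iota^* \lambda_\can] = a$ meets $T^n \times \{ a \}$.
\end{lem}

\begin{proof}
The composition of $\iota$ with $(q, p) \mapsto (q, p - a)$ pulls $\lambda_\can$ back to the exact form $\iota^* \lambda_\can - \sum_j a_j \, \iota^* dq_j$.
Apply Theorem~\ref{thm:gromov}.
\end{proof}

Products and quotients of vectors in $\R^n$ are taken coordinatewise, and a \emph{weight} is a vector in $\R^n$ with no zero coordinate.
To a complex coordinate $w_j = x_j + i y_j$ we associate $p_j = \pi |w_j|^2$ and $q_j = (\arg w_j) / 2\pi$, so that $p_j \, dq_j = \frac12 (x_j \, dy_j - y_j \, dx_j)$ is smooth on $\C$.
A weight $c$ defines a primitive of a linear symplectic form on $\C^n$,
\[ \lambda_c = \sum_{j=1}^n c_j \, p_j \, dq_j . \]
We use $(q, p)$ to identify $(\C \setminus \{0\})^n$ with $T^n \times \R_+^n$.

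\begin{lem} \label{lem:symp-model}
Let $A \subset \R_+^n$ be open, and equip $T^n \times A \subset \C^n$ with $\lambda_c$.
\begin{enumerate}
\item For $a \in A$, the embedding $\iota_a (q) = (q, a)$ is Lagrangian with period $c a$.
\item Every marked Lagrangian embedding $T^n \hookrightarrow T^n \times A$ has its period in $c A$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is clear.
For (2), compose with the embedding $(q, p) \mapsto (q, c p)$ into $T^* T^n$, which pulls $\lambda_\can$ back to $\lambda_c$, and apply Lemma~\ref{lem:period}.
\end{proof}

\section{Anisotropic rescaling} \label{sec:rescaling}
Let $F = \bigoplus_j F_j$ be either $\C \oplus \cdots \oplus \C$ or $\R \oplus \C \oplus \cdots \oplus \C$, with the summands numbered from left to right.
A linear map $D \colon F \to F$ is \emph{unitriangular} if $D v - v \in \bigoplus_{i < j} F_i$ for all $j$ and all $v \in F_j$.
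These maps form a group and have determinant one.
A \emph{rescaling} is a linear map that multiplies each $F_j$ by a number $r_j > 0$.

\begin{lem} \label{lem:rescaling}
Let $N \subset F$ be a neighborhood of $0$, and let $f \colon N \to F$ be continuous with $f (0) = 0$.
Suppose that $f$ is differentiable at $0$, with unitriangular differential $D$.
Let $U, V \subset F$ be bounded open sets with $\overline U \subset V$.
Then there is a rescaling $\delta$ with $\delta (V) \subset N$ such that $\psi = \delta^{-1} \circ f \circ \delta$ maps $\overline U$ into $V$, and $\psi \colon U \to V$ is homotopic to the inclusion.
\end{lem}

\begin{proof}
Let $\rho > 0$ be the distance from $\overline U$ to $F \setminus V$, and let $\Delta$ multiply $F_j$ by $\epsilon^j$.
For $i < j$, the block $F_j \to F_i$ of $\Delta^{-1} D \Delta$ is $\epsilon^{j - i}$ times the corresponding block of $D$.
So we can fix $\epsilon > 0$ such that $\Delta^{-1} D \Delta$ moves each point of $\overline U$ by less than $\rho / 2$.

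Now put $\delta = \eta \Delta$.
As $\eta \to 0^+$, the map $\psi$ converges to $\Delta^{-1} D \Delta$ uniformly on $\overline U$, by the definition of the differential.
For small $\eta$ we therefore have $\delta (V) \subset N$ and $|\psi (u) - u| < \rho$ on $\overline U$.
The segment from $u$ to $\psi (u)$ then lies in $V$.
\end{proof}

\section{Characterization of symplectic embeddings} \label{sec:symp}
Call a basis $e = (e_1, \ldots, e_{2n})$ of $T_x W$ \emph{generic} if $\omega^j (e_1, \ldots, e_{2j}) \ne 0$ for $1 \le j \le n$.
Each of these expressions is a non-zero polynomial in $e$.
The basis $e$ identifies $T_x W$ with $\C^n$, whose real coordinates are ordered as $x_1, y_1, \ldots, x_n, y_n$.
By a \emph{chart at $x$} we mean a diffeomorphism $\chi$ from a ball about $0$ onto a neighborhood of $x$, with $\chi (0) = x$.

\begin{lem} \label{lem:symp-chart}
For every generic basis $e$ of $T_x W$ there are a chart $\chi$ at $x$ and a weight $c$ such that $d\chi (0)$ is unitriangular with respect to $e$, $\chi^* \omega = d\lambda_c$, and $c_1 = \omega (e_1, e_2)$.
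\end{lem}

\begin{proof}
The subspaces $E_j = \langle e_1, \ldots, e_{2j} \rangle$ are symplectic; put $E_0 = 0$.
Subtract from $e_{2j-1}$ and $e_{2j}$ their $\omega$-orthogonal projections to $E_{j-1}$, and call the results $u_j$ and $v_j$.
The planes $\langle u_j, v_j \rangle$ are mutually $\omega$-orthogonal and span $T_x W$, so $c_j = \omega (u_j, v_j) \ne 0$.
Compose a Darboux chart with a linear map so that the coordinate vectors at $x$ become $u_1, v_1, \ldots, u_n, v_n$.
In this chart $\omega$ has constant coefficients, and hence equals $\sum_j c_j \, dx_j \wedge dy_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:symp}]
By Remark~\ref{rmk:easy}, it remains to show that an embedding $\varphi$ with either property is symplectic.
Fix $x \in B^{2n}$ and a basis $e$ at $x$ such that both $e$ and $d\varphi (e)$ are generic.
Lemma~\ref{lem:symp-chart} gives a chart $\chi$ at $x$ with weight $c$, and a chart $\chi'$ at $\varphi (x)$ with weight $c'$ and image in $\varphi (B^{2n})$.
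We will show that $c_1 = c_1'$, that is,
\[ \omega_\st (e_1, e_2) = (\varphi^* \omega) (e_1, e_2). \]
The bases under consideration are dense, so this proves the theorem.

Let $P \subset [1, \infty)^n$ be compact and path connected, and let $P_s$ be its open $s$-neighborhood in $\R^n$.
The map $f = (\chi')^{-1} \circ \varphi \circ \chi$ has unitriangular differential at $0$.
For $0 < s < \frac12$, apply Lemma~\ref{lem:rescaling} to $U = T^n \times P_s$ and $V = T^n \times P_{2s}$, with $N$ a ball on which $\chi$, $\chi'$ and $f$ are defined.
In the coordinates given by $\chi \circ \delta$ and $\chi' \circ \delta$, the embedding $\varphi$ becomes $\psi$, and the symplectic forms have the primitives
\[ \delta^* \lambda_c = \lambda_{kc}, \qquad \delta^* \lambda_{c'} = \lambda_{kc'}, \qquad \text{where } k = (r_1^2, \ldots, r_n^2). \]

The embeddings $\iota_a \colon T^n \hookrightarrow U$ with $a \in P$ are homotopic, so they induce the same homomorphism $\tau$.
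Since $\psi$ is homotopic to the inclusion, every map $T^n \to V$ that induces $\tau \circ \psi^*$ is marked.
Lemma~\ref{lem:symp-model} and \eqref{eqn:preserve} now give
\[ k c P + b \subset I (U, \lambda_{kc}, T^n, \tau) + b \subset I (V, \lambda_{kc'}, T^n, \tau \circ \psi^*) \subset k c' P_{2s}. \]
Dividing by $k c'$, we obtain $(c / c') P + b_s \subset P_{2s}$, where $b_s = b / (k c')$.
This inclusion shows that the vectors $b_s$ are bounded.
For a limit point $b_0$ as $s \to 0$, we get
\begin{equation} \label{eqn:inclusion}
(c / c') P + b_0 \subset P.
\end{equation}

Suppose that $\varphi$ preserves shape without translation.
On the balls that are the images of $\chi$ and $\chi'$, our primitives differ from the global ones by exact forms.
So $b_0 = 0$, and taking $P$ to be a point gives $c = c'$.

Suppose instead that $\varphi$ preserves shape and $n \ge 2$.
Take $P$ to be the boundary of the triangle with vertices $(1, 1)$, $(2, 1)$, $(1, 2)$ in the plane $\R^2 \times \{ (1, \ldots, 1) \}$.
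By \eqref{eqn:inclusion}, the invertible affine map $a \mapsto (c / c') a + b_0$ sends each side into a side.
Its linear part is diagonal, so it preserves the properties of being horizontal, vertical, or neither.
Hence it sends each side into itself, and so fixes the three vertices.
Therefore $c_1 = c_1'$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:symp}]
Let $\varphi_i \to \varphi$ be the given sequence.
Take $U$, $V$, $\lambda$, $\lambda'$ as in the last sentence of Definition~\ref{dfn:preserve}, and a closed ball $B' \subset B^{2n}$ containing $\overline U$.
For large $i$ we have $\varphi_i (B') \subset \varphi (B^{2n})$ and $\varphi_i (\overline U) \subset V$, and the maps $\varphi_i, \varphi \colon U \to V$ are homotopic.
The form $\varphi_i^* \lambda' - \lambda$ is exact on $B'$, so composition with $\varphi_i$ proves \eqref{eqn:preserve} for $\varphi$ with $b = 0$.
Now apply Theorem~\ref{thm:symp}.
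\end{proof}

\begin{exa} \label{exa:plane}
The map $\varphi \colon B^2 \to \C$, $\varphi (w) = 2w$, is not symplectic, but it preserves shape, even with $b$ in the image of $\tau$.
Indeed, given $U$ and $V$, choose a compact surface $\Sigma$ with smooth boundary such that $U \subset \Sigma \subset \varphi^{-1} (V)$.
Choose a positive one-form on $\partial \Sigma$ whose integral over the boundary of each component of $\Sigma$ is the area of that component.
Its difference with $p \, dq$ integrates to zero over each such boundary, and so extends to a closed form on $\Sigma$.
Thus $\omega_\st$ has a primitive on $\Sigma$ that is positive on $\partial \Sigma$.
The Liouville vector field of this primitive points outward, and its flow at time $- \log 4$ is an embedding $\sigma \colon \Sigma \to \Sigma$ with $\sigma^* \omega_\st = \frac14 \omega_\st$.
Then $\varphi \circ \sigma \colon U \to V$ is symplectic and homotopic to $\varphi$, and composition with it gives \eqref{eqn:preserve} as in Remark~\ref{rmk:easy}. \qed
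\end{exa}

\section{The contact shapes and a toric model} \label{sec:contact-shape}

\begin{dfn}[\cite{E91}]
Let $(U, \ker \alpha)$ be a cooriented contact manifold of dimension $2n - 1$, and let $\tau \colon H^1 (U) = H^1 (U \times \R_+) \to H^1 (L)$ be a homomorphism.
The contact shape is
\[ I_C (U, L, \tau) = I (U \times \R_+, t \alpha, L, \tau), \]
where $t$ is the coordinate on $\R_+$.
The modified shape $\It_C (U, L, \tau)$ consists of the classes $[g \, \iota^* \alpha]$, where $\iota \colon L \hookrightarrow U$ is an embedding with $\iota^* = \tau$, and $g$ is a positive function on $L$ for which $g \, \iota^* \alpha$ is closed and nowhere zero.
Such an embedding is called pre-Lagrangian (or coisotropic). \qed
\end{dfn}

Both sets are cones, and neither changes when $\alpha$ is multiplied by a positive function.
In \cite{E91, M} they are divided by $\R_+$, which does not affect inclusions.
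If $\iota$ and $g$ are as above, then $(\iota, g)$ is a Lagrangian embedding into $U \times \R_+$ with period $[g \, \iota^* \alpha]$.
Hence
\begin{equation} \label{eqn:compare}
\It_C (U, L, \tau) \subset I_C (U, L, \tau).
\end{equation}

\begin{dfn}[\cite{M}] \label{dfn:contact-preserve}
An embedding $\varphi \colon B^{2n-1} \to M$ \emph{preserves shape} if the inclusion $I_C (U, L, \tau) \subset I_C (V, L, \tau \circ \varphi^*)$ holds for all $L$ and $\tau$ whenever $U \subset B^{2n-1}$ and $V \subset M$ are open, $\overline U$ is a compact subset of $B^{2n-1}$, and $\varphi (\overline U) \subset V$.
It \emph{preserves modified shape} if the same is true for $\It_C$. \qed
\end{dfn}

We need a substitute for Lemma~\ref{lem:symp-model}.
Put $m = n - 1 \ge 1$, and from now on number the coordinates of $\R^n$ and $T^n$ from $0$ to $m$.
A weight $c$ defines the contact form
\[ \alpha_c = c_0 \, dz + \sum_{j=1}^m c_j \, p_j \, dq_j \]
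on $\R \oplus \C^m$.
On the set where $w_1, \ldots, w_m \ne 0$, introduce the function
\[ w_0 = (1 / p_1 - 1) + i z , \]
with its associated $p_0$ and $q_0$.
Where $w_0 \ne 0$ as well, set
\[ q = (q_0, q_1, \ldots, q_m), \qquad \mu = (p_0, \, 1, \, p_2 / p_1, \ldots, p_m / p_1). \]
Write $\one = (1, \ldots, 1)$, and for $0 < s \le 1$ let
\[ A_s = \{ a \in \R^n \mid a_1 = 1, \ |a - \one| < s \}, \qquad Y_s = \mu^{-1} (A_s). \]
Then $(q, \mu) \colon Y_s \to T^n \times A_s$ is a diffeomorphism.
Indeed, $q_0$ and $a_0 \in (0, 2)$ determine $w_0$ with $0 < |w_0| < 1$, and then $z = \operatorname{Im} w_0$, $p_1 = 1 / (1 + \operatorname{Re} w_0)$, and $p_j = a_j p_1$ for $j \ge 2$.
In particular, for $s < s' \le 1$ the closure of $Y_s$ is a compact subset of $Y_{s'}$.

For $n = 2$, the fibers of $\mu$ in $Y_s$ are nested tori of revolution about the $z$-axis.
What matters is that one fibration serves all weights.

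\begin{lem} \label{lem:contact-model}
Equip $Y_s$ with the contact form $\alpha_c$, for any weight $c$.
\begin{enumerate}
\item Let $\iota \colon T^n \hookrightarrow Y_s$ parametrize the torus $\mu^{-1} (\one)$ by $q$.
Then $c \in \It_C (Y_s, T^n, \iota^*)$.
\item Every marked Lagrangian embedding $T^n \hookrightarrow Y_s \times \R_+$ has its period in $\R_+ \, c A_s$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $G = y_0 + \frac12 x_0 y_0$, where $w_0 = x_0 + i y_0$.
Then
\[ dz / p_1 = (1 + x_0) \, dy_0 = \tfrac12 (x_0 \, dy_0 - y_0 \, dx_0) + dG = p_0 \, dq_0 + dG . \]
We may therefore compute the shapes with the contact form
\[ \beta = \alpha_c / p_1 = \sum_{j=0}^m c_j \, \mu_j \, dq_j + c_0 \, dG . \]
Note that $G$ depends only on $q_0$ and $\mu_0$.
The form $\iota^* \beta$ is closed, represents $c$, and takes the value $c_1 \ne 0$ on $\partial / \partial q_1$.
This proves (1).

For (2), put $Q_1 = q_1 + (c_0 / c_1) G$, and $Q_j = q_j$ for $j \ne 1$.
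Then $(Q, \mu) \colon Y_s \to T^n \times A_s$ is again a diffeomorphism, and $[dQ_j] = [dq_j]$.
Because $\mu_1 = 1$, we have $\beta = \sum_j c_j \mu_j \, dQ_j$, and the map
\[ Y_s \times \R_+ \to T^* T^n, \qquad (y, t) \mapsto (Q (y), \, t \, c \, \mu (y)) \]
is an embedding.
It pulls $\lambda_\can$ back to $t \beta$, and its image is $T^n \times \R_+ \, c A_s$.
Apply Lemma~\ref{lem:period}.
\end{proof}

\section{Characterization of contact embeddings} \label{sec:contact}
Call a basis $e = (e_0, \ldots, e_{2m})$ of $T_x M$ \emph{generic} if $(\alpha \wedge (d\alpha)^j) (e_0, \ldots, e_{2j}) \ne 0$ for $0 \le j \le m$.
By the contact condition, these expressions are non-zero polynomials in $e$.
The basis $e$ identifies $T_x M$ with $\R \oplus \C^m$.

\begin{lem} \label{lem:contact-chart}
For every generic basis $e$ of $T_x M$ there are a chart $\chi$ at $x$ and a weight $c$ such that $d\chi (0)$ is unitriangular with respect to $e$, $\chi^* \alpha$ is a positive function times $\alpha_c$, and
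\begin{equation} \label{eqn:weights}
c_0 = \alpha (e_0), \qquad m! \, c_0 c_1 \cdots c_m = (\alpha \wedge (d\alpha)^m) (e_0, \ldots, e_{2m}).
\end{equation}
\end{lem}

\begin{proof}
Put $c_0 = \alpha (e_0)$, and choose a positive function $h$ with $h (x) = 1$ and $dh (x) = d\alpha (e_0, \cdot) / c_0$.
Then $d (h \alpha) (e_0, \cdot) = 0$, and replacing $\alpha$ by $h \alpha$ does not change the forms $\alpha \wedge (d\alpha)^j$ at $x$.
So we may assume that $e_0$ is $c_0$ times the Reeb vector at $x$.

Subtract multiples of $e_0$ from $e_1, \ldots, e_{2m}$ to move them into $\xi_x$.
The result is a generic basis of the symplectic vector space $(\xi_x, d\alpha)$.
Orthogonalize it as in Lemma~\ref{lem:symp-chart} to get vectors $u_j, v_j$, and put $c_j = d\alpha (u_j, v_j)$.

By Darboux's Theorem for contact forms, there are coordinates $(z, w)$ centered at $x$ in which $\alpha = dz + \frac12 \omega_\st (w, dw)$.
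The linear map that takes the standard basis to $e_0, u_1, v_1, \ldots, u_m, v_m$ has the form $(z, w) \mapsto (c_0 z, S w)$.
It pulls $\alpha$ back to $c_0 \, dz + \frac12 \omega_\st (S w, S \, dw) = \alpha_c$, and thus gives the chart $\chi$.
The second formula in \eqref{eqn:weights} holds because the change of basis has determinant one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:contact}]
Suppose that $\varphi^* \alpha = h \, \alpha_\st$ with $h > 0$.
The lift $(x, t) \mapsto (\varphi (x), t / h (x))$ pulls $t \alpha$ back to $t \alpha_\st$, which gives (2).
Replacing a pair $(\iota, g)$ by $(\varphi \circ \iota, g / (h \circ \iota))$ gives (3).

Conversely, assume (2) or (3).
Fix $x \in B^{2n-1}$ and a basis $e$ at $x$ such that both $e$ and $d\varphi (e)$ are generic.
Lemma~\ref{lem:contact-chart} gives charts $\chi$ at $x$ and $\chi'$ at $\varphi (x)$, with weights $c$ and $c'$.
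For $0 < s < \frac12$, apply Lemma~\ref{lem:rescaling} as before to $f = (\chi')^{-1} \circ \varphi \circ \chi$, now with $U = Y_s$ and $V = Y_{2s}$.
In the coordinates given by $\chi \circ \delta$ and $\chi' \circ \delta$, the embedding $\varphi$ becomes $\psi$, and the cooriented contact structures are defined by
\[ \delta^* \alpha_c = \alpha_{kc}, \qquad \delta^* \alpha_{c'} = \alpha_{kc'}, \qquad \text{where } k = (r_0, r_1^2, \ldots, r_m^2). \]

By Lemma~\ref{lem:contact-model}(1), $k c \in \It_C (U, T^n, \iota^*)$.
Under either hypothesis, \eqref{eqn:compare} then yields $k c \in I_C (V, T^n, \iota^* \circ \psi^*)$.
Since $\psi$ is homotopic to the inclusion, $kc$ is the period of a marked Lagrangian embedding into $V \times \R_+$.
By Lemma~\ref{lem:contact-model}(2), after cancelling $k$,
\[ c = t \, c' a \qquad \text{for some } t > 0 \text{ and } a \in A_{2s}. \]
As $a_1 = 1$, we have $t = c_1 / c_1'$.
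So neither $t$ nor $a$ depends on $s$, and letting $s \to 0$ gives $a = \one$.
Thus $c' = \kappa c$ for a number $\kappa > 0$.

Define the number $\nu$ by $\varphi^* (\alpha \wedge (d\alpha)^m) = \nu \, \alpha_\st \wedge (d\alpha_\st)^m$ at $x$.
It does not depend on $e$.
The second formula in \eqref{eqn:weights} shows that $\kappa^n = \nu$, so $\nu > 0$, and the first one then reads
\[ (\varphi^* \alpha) (e_0) = \nu^{1/n} \, \alpha_\st (e_0). \]
This holds for a dense set of bases $e$.
Hence $\varphi^* \alpha = \nu^{1/n} \alpha_\st$ at $x$, which proves (1).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:contact}]
Let $\varphi_i \to \varphi$ be the given sequence.
After passing to a subsequence and possibly replacing $\alpha$ by $- \alpha$, all $\varphi_i$ preserve coorientation.
For $U$ and $V$ as in Definition~\ref{dfn:contact-preserve} and large $i$, we have $\varphi_i (\overline U) \subset V$, and $\varphi_i, \varphi \colon U \to V$ are homotopic.
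So $\varphi$ preserves shape because the $\varphi_i$ do, and Theorem~\ref{thm:contact} applies.
\end{proof}

\begin{rmk} \label{rmk:coorientation}
If $\xi$ is not coorientable, replace $M$ by the ball $\varphi (B^{2n-1})$; in Corollary~\ref{cor:contact}, also restrict the maps to a smaller concentric ball.
One may also ignore coorientation altogether, and replace each contact shape by its union with its negative.
Then $t$ and $\kappa$ in the proof may have either sign, and we obtain $|(\varphi^* \alpha) (v)| = |\nu|^{1/n} |\alpha_\st (v)|$ for all tangent vectors $v$ at $x$.
So an embedding preserves either of these symmetrized shapes precisely when it maps $\ker \alpha_\st$ to $\xi$. \qed
\end{rmk}

\begin{rmk} \label{rmk:knots}
Our proof needs only a vector transverse to both contact structures.
The argument in \cite[Section~6]{M} starts from a small knot transverse to both.
In dimension three there is no such knot near a point $x$ where the structures $\ker \beta_1$ and $\ker \beta_2$ differ.
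Indeed, for each choice of signs there is a local function $u$, constant along the line field $\ker \beta_1 \cap \ker \beta_2$, with $du = \pm \beta_1 \pm \beta_2$ at $x$.
Near $x$ we then have $du = \pm g_1 \beta_1 \pm g_2 \beta_2$ with $g_1, g_2 > 0$.
One of these four functions would increase strictly along the knot, which is impossible. \qed
\end{rmk}

\begin{rmk}
Preserving (modified) shape makes sense for any continuous map $\varphi$.
For $n \ge 2$, the two converse arguments use only that $\varphi$ is continuous and has an invertible differential at the single point $x$.
They show that at every such point the differential of a shape preserving map is symplectic, respectively preserves the cooriented contact hyperplane. \qed
\end{rmk}

\end{document}
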